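\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[teo]{Remark}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\PP{\mathcal{P}}
\def\e{\varepsilon}
\def\f{\varphi}

\begin{document}

\title[Trace theorems]{Trace theorems for the Sobolev spaces $W_1^k$ on Ahlfors regular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the dimensions for which the Jonsson--Wallin trace theorem remains true for $p=1$. If $d>0$ and $n-k<d\le n-1$, then the trace of $W_1^k(\R^n)$ on every Ahlfors $d$-regular set is the Besov space $B_{1,1}^{k-n+d}$. No rectifiability is needed in the limiting case $d=n-1$. For each $d\in(n-1,n)$ the statement is false.
\end{abstract}

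\maketitle

\section{Introduction}

The subject of this paper is the restriction of functions in the Sobolev spaces $W_1^k(\R^n)$, $n\ge2$, to nonsmooth sets of lower dimension.

Let $0<d<n$. A closed set $F\subset\R^n$ is called a $d$-set (an Ahlfors $d$-regular set) if it is the support of a measure $\mu$ such that
\begin{equation}\label{reg}
c^{-1}r^d\le\mu(B(x,r))\le cr^d\qquad(x\in F,\ 0<r\le1).
\end{equation}
Given $\beta>0$, by the trace of a function $f$ on $F$ we mean the jet $(D^\gamma f|_F)_{|\gamma|<\beta}$. Besov spaces of such jets are denoted by $B^\beta_{p,q}(F)$; for $p=1$ they are defined in Section 2. The basic result on traces is due to Jonsson and Wallin (see \cite{J} and \cite[Ch. VI, VII]{JW}).

\begin{teo}\label{JWteo}
Let $F$ be a $d$-set, $1\le p,q\le\infty$, and $\beta=\alpha-(n-d)/p>0$. Then
\begin{equation}\label{JW1}
B^\alpha_{p,q}(\R^n)|_F=B^\beta_{p,q}(F).
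\end{equation}
If $\alpha=k\in\N$ and $1<p<\infty$, then also
\begin{equation}\label{JW2}
W_p^k(\R^n)|_F=B^\beta_{p,p}(F).
\end{equation}
\end{teo}

Equalities of this kind always include the equivalence of the quotient norm and the norm on $F$. Extensions to Triebel--Lizorkin spaces and to metric spaces can be found in \cite{IV}, \cite{SS}.

We consider the problem whether (\ref{JW2}) is true for $p=1$. From now on,
$$
\beta=k-n+d>0.
$$
For a hyperplane the answer is positive by Uspenskii's theorem \cite{U} (see also \cite{MR}). For a general $d$-set, (\ref{JW1}) and the embeddings $B^k_{1,1}\subset W_1^k\subset B^k_{1,\infty}$ give
\begin{equation}\label{between}
B^\beta_{1,1}(F)\subset W_1^k(\R^n)|_F\subset B^\beta_{1,\infty}(F).
\end{equation}
Kolyada's embedding $W_1^k\subset B^{k-n+n/p}_{p,1}$ \cite{K} shows, in addition, that the trace belongs to $B^{\beta-d+d/p}_{p,1}(F)$ for $p>1$ close to $1$. If $\beta$ is an integer, then the derivatives of order $\beta$ also have traces in $L^1(\mu)$, by the inequalities of Maz'ya and Meyers--Ziemer (see \cite[Ch. 1]{M}, \cite{MZ}). These results do not identify the trace space, and we are not aware of a treatment of this problem for general $d$-sets.

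It turns out that the answer changes at codimension one. Our main result reads as follows.

\begin{teo}\label{main}
Let $k\in\N$, $0<d\le n-1$, and $\beta=k-n+d>0$. Then for every $d$-set $F\subset\R^n$
\begin{equation}\label{main1}
W_1^k(\R^n)|_F=B^\beta_{1,1}(F).
\end{equation}
Moreover, for any $f\in W_1^k(\R^n)$ there exists $g\in B^k_{1,1}(\R^n)$ such that
\begin{equation}\label{main2}
\|g\|_{B^k_{1,1}}\le c\|f\|_{W_1^k}\quad\text{and}\quad D^\gamma g|_F=D^\gamma f|_F\quad\text{for all } |\gamma|\le\beta.
\end{equation}
\end{teo}

For integer $\beta$, statement (\ref{main2}) involves one more order of derivatives than (\ref{main1}). In particular, on any $(n-1)$-set the spaces $W_1^k$ and $B^k_{1,1}$ $(k\ge2)$ have the same jets of order $k-1$.

The restriction on $d$ is sharp. For larger $d$ even the index $\infty$ in (\ref{between}) cannot be lowered.

\begin{teo}\label{false}
Let $k\in\N$ and $n-1<d<n$. There exists a compact $d$-set $F$ such that $W_1^k(\R^n)|_F\not\subset B^\beta_{1,q}(F)$ for every $1\le q<\infty$.
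\end{teo}

The set in Theorem \ref{false} contains pieces of hyperplanes, and some form of this is unavoidable. We say that $F$ is {\it porous along hyperplanes} if there is $\tau>0$ such that every $(n-1)$-dimensional disc of radius $r\le1$ contains a point at distance at least $\tau r$ from $F$. The von Koch curve is an example.

\begin{teo}\label{porous}
Let $k\in\N$ and $n-1<d<n$. If a $d$-set $F$ is porous along hyperplanes, then {\rm(\ref{main1})} and {\rm(\ref{main2})} hold.
\end{teo}

Theorems \ref{main} and \ref{false} determine all triples $(n,k,d)$ for which (\ref{JW2}) extends to $p=1$. For $d>n-1$, {\it we do not obtain a necessary and sufficient condition on an individual set $F$.}

The main difficulty lies in the case $d=n-1$. A measure $\nabla^kf$ cannot concentrate on a set of smaller dimension (for quantitative forms of this principle, see \cite{SpSt}). But it can concentrate on an $(n-1)$-set, and such a set need not be accessible from one side, as a hyperplane or a Lipschitz graph is. We use a nonlinear choice of approximating polynomials. At each point and each scale we find the direction in which the increment of the $(k-1)$th derivative is largest, and we average two polynomials taken on the opposite sides of the point. This largest increment is almost monotone with respect to the scale, and its decrease controls the change of the polynomials (Proposition \ref{key}).

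The errors in this monotonicity are summed by telescoping the $L^1$-norms of mollifications of $\nabla^kf$. This device, combined with a compactness argument at the scales where the increment of the norm is small, comes from the works of Ayoush, Stolyarov, and Wojciechowski \cite{ASW} and Stolyarov \cite{St}. It is also related to quantitative differentiation \cite{CKN}.

Section 2 reduces the problem to the construction of suitable polynomials. Two properties of mollified derivatives are established in Section 3. Theorem \ref{main} is proved in Section 4, and Theorems \ref{false} and \ref{porous} in Section 5.

\section{Definitions and auxiliary lemmas}

All functions are real-valued. We write $B_r=B(0,r)$. The letter $c$ stands for positive constants which depend only on $n,k,d$ and the constant in (\ref{reg}), unless other parameters are indicated. Traces of functions in $W_1^k$ are defined by continuity from $C_0^\infty$; for $|\gamma|<\beta$ this agrees with the definition in \cite{JW}, by (\ref{between}). Set
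$$
\sigma=n-1-d,\quad\text{so that}\quad\beta=k-1-\sigma.
$$

Let $\PP_l$ be the space of polynomials of degree at most $l$. For $P\in\PP_{k-1}$ and $j\in\Z$ set
$$
|P|_{x,j}=\sup_{B(x,2^{-j})}|P|.
$$
This quantity is equivalent to $\sum_\gamma2^{-j|\gamma|}|D^\gamma P(x)|$.

Consider polynomials $Q_{j,x}\in\PP_{[\beta]}$ $(j\ge0,\ x\in F)$, measurable in $x$. We call them an {\it admissible system} with majorant $a=(a_j)$ if
\begin{gather}
\int|Q_{0,x}|_{x,0}\,d\mu(x)\le a_0,\label{adm0}\\
\int|Q_{j,x}-Q_{j+1,x}|_{x,j}\,d\mu(x)\le2^{-j\beta}a_j,\label{adm1}\\
2^{jd}\iint_{|x-y|<2^{-j}}|Q_{j,x}-Q_{j,y}|_{x,j}\,d\mu(x)d\mu(y)\le2^{-j\beta}a_j.\label{adm2}
\end{gather}
If $a\in\ell^q$, then by (\ref{adm1}) the limits
\begin{equation}\label{limits}
f^{(\gamma)}(x)=\lim_{j\to\infty}(D^\gamma Q_{j,x})(x)
\end{equation}
exist in $L^1(\mu)$ for $|\gamma|<\beta$. If $q=1$, they exist for all $|\gamma|\le\beta$. The space $B^\beta_{1,q}(F)$ consists of all jets $(f^{(\gamma)})_{|\gamma|<\beta}$ obtained in this way, with the norm $\inf\|a\|_{\ell^q}$.

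This is the definition from \cite[Ch. V]{JW}, written in terms of polynomials. There, for $|\gamma|<\beta$, the $j$th approximation is compared with $f^{(\gamma)}$ rather than with the next approximation; the discrete Hardy inequality shows that the norms are equivalent.

The extension part of our theorems is the Whitney construction used in \cite{JW}. We include the proof, since we also need the derivatives of order $\beta$.

\begin{lem}\label{ext}
For any admissible system with $a\in\ell^1$ there are smooth functions which converge in $B^k_{1,1}(\R^n)$ to a function $g$ with $\|g\|_{B^k_{1,1}}\le c\|a\|_{\ell^1}$, and whose derivatives $D^\gamma$, $|\gamma|\le\beta$, converge in $L^1(\mu)$ to the limits {\rm(\ref{limits})}.
\end{lem}

\begin{proof}
Let $t_j=2^{-j-4}$ and let $Z_j$ be a maximal $t_j$-separated subset of $F$. Take $\psi_{j,z}\in C_0^\infty(B(z,3t_j))$, $z\in Z_j$, whose sum equals $1$ near $F$ and which satisfy $|\nabla^i\psi_{j,z}|\le c2^{ji}$ for $i\le k+1$. Denote by $\Pi_{j,z}$ the $\mu$-average of $Q_{j,y}$ over $y\in B(z,t_j)$. Set
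$$
g_j=\sum_{z\in Z_j}\psi_{j,z}\Pi_{j,z},\qquad
v_j=\sum_{z\in Z_j}\sum_{z'\in Z_{j+1}}\psi_{j,z}\psi_{j+1,z'}(\Pi_{j+1,z'}-\Pi_{j,z}).
$$
Only the pairs with $|z-z'|<5t_j$ contribute to $v_j$. By (\ref{reg}), (\ref{adm1}), and (\ref{adm2}), the sum over these pairs satisfies
$$
2^{-jd}\sum_{z,z'}|\Pi_{j+1,z'}-\Pi_{j,z}|_{z,j}\le c2^{-j\beta}a_j.
$$
Hence $\|\nabla^iv_j\|_1\le c2^{j(i-k)}a_j$ for $0\le i\le k+1$, and therefore $\|v_j\|_{B^k_{1,1}}\le ca_j$. Similarly, (\ref{adm0}) gives $\|g_0\|_{B^k_{1,1}}\le ca_0$.

Let $g=g_0+\sum_jv_j$. The partial sum $g_0+v_0+\dots+v_{j-1}$ coincides with $g_j$ near $F$. Near a point $x\in F$ we have $g_j-Q_{j,x}=\sum_z\psi_{j,z}(\Pi_{j,z}-Q_{j,x})$. Thus, by (\ref{adm2}),
$$
\int|D^\gamma(g_j-Q_{j,x})(x)|\,d\mu(x)\le c2^{j(|\gamma|-\beta)}a_j.
$$
For $|\gamma|\le\beta$ the right-hand side tends to zero.
\end{proof}

We shall use mollifiers with a semigroup type property. Fix a radial function $\chi\in C_0^\infty(\R^n)$ with integral $1$ which is positive in $B_{1/2}$ and vanishes elsewhere. Set $\chi_j(x)=2^{jn}\chi(2^jx)$ and
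$$
\rho_{j,l}=\chi_j*\dots*\chi_{l-1}\quad(j<l),\qquad\f_j=\chi_j*\chi_{j+1}*\cdots.
$$
These functions are smooth, radial, and have integral $1$. The function $\rho_{j,l}$ is positive exactly in the open ball of radius $2^{-j}-2^{-l}$, and $\f_j$ vanishes outside the ball of radius $2^{-j}$. For $f\in C_0^\infty(\R^n)$ put
$$
f_j=f*\f_j,\qquad U_j=\nabla^kf_j.
$$
Then
\begin{equation}\label{semi}
f_j=f_l*\rho_{j,l},\qquad U_j=U_l*\rho_{j,l}\qquad(j<l).
\end{equation}
The values of $U_j$ are symmetric $k$-linear forms. For such forms we use the Euclidean norm and scalar product.

Convolution with $\f_l$ is an invertible operator in $\PP_{k-1}$. Denote by $T_{z,l}f$ the polynomial $P\in\PP_{k-1}$ for which $P*\f_l$ is the Taylor polynomial of $f_l$ of degree $k-1$ at the point $z$. The operator $T_{z,l}$ is defined on all locally integrable functions. It is linear and preserves the elements of $\PP_{k-1}$, and by scaling
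\begin{equation}\label{Tbound}
|T_{z,l}f|_{z,l}\le c2^{ln}\int_{B(z,2^{-l})}|f|\,dx.
\end{equation}

\begin{lem}\label{poin}
Let $\Omega\subset B_1$ be an open convex set containing $B(z,2^{-8})$ and $B(z',2^{-9})$. Then
$$
|T_{z,8}f-T_{z',9}f|_{0,0}\le c\int_\Omega|U_{10}|\,dx.
$$
\end{lem}

\begin{proof}
By the Poincar\'e inequality, there is $\Pi\in\PP_{k-1}$ such that
$$
\|(f-\Pi)*\f_{10}\|_{L^1(\Omega)}\le c\int_\Omega|U_{10}|\,dx.
$$
By (\ref{semi}), the left-hand side majorizes, up to a constant, the derivatives of order less than $k$ of $(f-\Pi)*\f_8$ at $z$ and of $(f-\Pi)*\f_9$ at $z'$. Hence it majorizes the norms of $T_{z,8}f-\Pi$ and $T_{z',9}f-\Pi$.
\end{proof}

Our approximating polynomials will have the form
\begin{equation}\label{defP}
P_{j,x}=\frac12\left(T_{x+h_j(x),\,j+8}f+T_{x-h_j(x),\,j+8}f\right),\qquad|h_j(x)|\le2^{-j}.
\end{equation}

\begin{lem}\label{crit}
Let $F$ be a $d$-set. Assume that for each $f\in C_0^\infty(\R^n)$ there are Borel functions $h_j$ and $u_j$ $(j\ge-9)$ such that the polynomials {\rm(\ref{defP})} satisfy
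\begin{equation}\label{crit1}
|P_{j,y}-P_{j+1,x}|_{x,j}\le2^{-j(k-1)}u_j(x)\qquad(x,y\in F,\ |x-y|\le2^{-j-9})
\end{equation}
and
\begin{equation}\label{crit2}
\sum_{j\ge-9}2^{-j\sigma}\int u_j\,d\mu\le C\|\nabla^kf\|_1,
\end{equation}
where $C$ does not depend on $f$. Then {\rm(\ref{main1})} and {\rm(\ref{main2})} hold.
\end{lem}

\begin{proof}
Here the constants may depend on $C$. Let $f\in C_0^\infty$. By (\ref{Tbound}), (\ref{crit1}), and (\ref{crit2}), the polynomials $Q_{j,x}=P_{j-9,x}$ satisfy (\ref{adm0})--(\ref{adm2}) with $\|a\|_{\ell^1}\le c\|f\|_{W_1^k}$. Applying (\ref{Tbound}) to the difference between $f$ and its Taylor polynomial at $x$, we see that $(D^\gamma Q_{j,x})(x)\to D^\gamma f(x)$ for $|\gamma|\le k-1$.

The degree of $Q_{j,x}$ may exceed $\beta$. For $|\gamma|>\beta$ the numbers
$$
b_{j,\gamma}=2^{j(\beta-|\gamma|)}\int|(D^\gamma Q_{j,x})(x)|\,d\mu(x)
$$
satisfy $b_{0,\gamma}\le ca_0$ and $b_{j+1,\gamma}\le2^{\beta-|\gamma|}(b_{j,\gamma}+ca_j)$. Thus, $\sum_jb_{j,\gamma}\le c\|a\|_{\ell^1}$. Delete the terms of order greater than $\beta$ from the Taylor expansion of $Q_{j,x}$ at $x$. This increases $a_j$ by at most $c\sum_\gamma(b_{j,\gamma}+b_{j+1,\gamma})$. We obtain an admissible system with $\|a\|_{\ell^1}\le c\|f\|_{W_1^k}$ whose limits (\ref{limits}) are $D^\gamma f|_F$, $|\gamma|\le\beta$. In particular, these traces are bounded operators from $W_1^k$ to $L^1(\mu)$.

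An arbitrary $f\in W_1^k$ is the sum of a series of functions in $C_0^\infty$ whose norms add up to at most $2\|f\|_{W_1^k}$. Adding the corresponding systems, we get the same conclusion for $f$. Hence the trace belongs to $B^\beta_{1,1}(F)$. Lemma \ref{ext} gives both the converse inclusion and (\ref{main2}).
\end{proof}

\section{Estimates of mollified derivatives}

For a tensor-valued function $G$ and a ball $B$, set
\begin{equation}\label{defect}
\delta(G;B)=\int_B|G|\,dx-\left|\int_BG\,dx\right|=\min_{|M|=1}\int_B(|G|-M\cdot G)\,dx.
\end{equation}
The last integrand is nonnegative, so $\delta(G;B)$ increases with $B$. This quantity measures how far $G$ is from having a constant direction in $B$.

\begin{lem}\label{pack}
Let $f\in C_0^\infty(\R^n)$ and $m\in\N$. For each $j\in\Z$, let $Y_j$ be a $2^{-j-1}$-separated set. Then
$$
\sum_j\sum_{z\in Y_j}\delta(U_{j+m};B(z,5\cdot2^{-j}))\le c_m\|\nabla^kf\|_1.
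$$
\end{lem}

\begin{proof}
Set $\rho=\rho_{j-3,j+m}$ and $\Delta_j=|U_{j+m}|*\rho-|U_{j-3}|$. For a fixed $y$, choose a unit tensor $M$ with $M\cdot U_{j-3}(y)=|U_{j-3}(y)|$. By (\ref{semi}),
$$
\Delta_j(y)=\int(|U_{j+m}(x)|-M\cdot U_{j+m}(x))\rho(y-x)\,dx\ge0.
$$
We have $\rho\ge c_m^{-1}2^{jn}$ in the ball of radius $6\cdot2^{-j}$. Therefore
$$
\delta(U_{j+m};B(z,5\cdot2^{-j}))\le c_m2^{-jn}\Delta_j(y)\quad\text{for}\quad y\in B(z,2^{-j-2}).
$$
The balls $B(z,2^{-j-2})$, $z\in Y_j$, are disjoint. Averaging over them, we find that the inner sum does not exceed
$$
c_m'\|\Delta_j\|_1=c_m'(\|U_{j+m}\|_1-\|U_{j-3}\|_1).
$$
These differences telescope. Since $\|U_j\|_1\le\|\nabla^kf\|_1$, their sum is at most $(m+3)\|\nabla^kf\|_1$.
\end{proof}

The next lemma expresses the well-known rigidity of gradients with a constant direction.

\begin{lem}\label{rigid}
Let $B$ be an open ball. Assume that the functions $G_i=\nabla^kg_i$, where $g_i$ are smooth, are bounded in $L^1_{\rm loc}(B)$, and that
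$$
\int_B(|G_i|-M_i\cdot G_i)\,dx\to0,\qquad|M_i|=1.
$$
Then, along a subsequence, $M_i\to M$ and $G_i\to M\nu$ weakly in $B$, where $\nu$ is a nonnegative Radon measure. Moreover, one of the following holds:

{\rm(a)} $\nu$ is a constant multiple of Lebesgue measure;

{\rm(b)} $M=\pm a^{\otimes k}$ for a unit vector $a$, and $\nu$ is the product of a measure $\nu_1$ in the variable $a\cdot x$ and Lebesgue measure on $a^\perp$.
\end{lem}

\begin{proof}
We may assume that $M_i\to M$ and $|G_i|\to\nu$. For any unit tensor $M$,
\begin{equation}\label{ident}
\bigl|G-M|G|\bigr|^2=2|G|(|G|-M\cdot G).
\end{equation}
By the Cauchy--Schwarz inequality, $G_i-M_i|G_i|\to0$ in $L^1_{\rm loc}(B)$. Hence $G_i\to M\nu$.

Let $L$ be the span of the vectors $b=M(\cdot,v_2,\dots,v_k)$, where $v_2,\dots,v_k\in\R^n$. For each $b\in L$ the field $b\nu$ is a limit of gradients. Thus, $b_iD_j\nu=b_jD_i\nu$, and the derivatives of $\nu$ in the directions orthogonal to $b\ne0$ vanish. If $\dim L\ge2$, we get (a). If $L$ is spanned by a unit vector $a$, then the symmetry of $M$ implies that $M=\pm a^{\otimes k}$, and we get (b).
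\end{proof}

\section{Traces on sets of dimension $d\le n-1$}

The conditions $d\le n-1$ and $\beta>0$ imply that $k\ge2$. We assume this throughout the section.

Let $f\in C_0^\infty(\R^n)$. For a unit vector $e$, denote by $D_e$ the derivative in the direction $e$, and set
$$
S_j(x,e)=D_e^{k-1}f_{j+4}\left(x+\tfrac34 2^{-j}e\right)-D_e^{k-1}f_{j+4}\left(x-\tfrac34 2^{-j}e\right).
$$
Let $e_j(x)$ be the lexicographically first unit vector at which $|S_j(x,\cdot)|$ attains its maximum. It is a Borel function of $x$. Define $P_{j,x}$ by (\ref{defP}) with
$$
h_j(x)=\tfrac34 2^{-j}e_j(x).
$$
Neither $|S_j|$ nor $P_{j,x}$ changes when the direction is reversed. Further, let $\kappa=1/\|\rho_{1,10}\|_\infty$ and
\begin{gather*}
V_j(x)=\max\left\{|S_j(x,e_j(x))|,\ \kappa2^{-j}|U_j(x)|\right\},\\
\delta_j(x)=2^{j(n-1)}\delta(U_{j+10};B(x,2^{-j})).
\end{gather*}

The following pointwise estimate does not involve the set $F$.

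\begin{prop}\label{key}
Let $k\ge2$. There is a constant $A=A(n,k)$ such that
\begin{equation}\label{key1}
2^{j(k-1)}|P_{j,y}-P_{j+1,x}|_{x,j}\le A\left[V_j(x)-V_{j+1}(x)+A\delta_j(x)\right]
\end{equation}
for all $f\in C_0^\infty(\R^n)$, $j\in\Z$, and $|x-y|\le2^{-j-9}$.
\end{prop}

\begin{proof}
Replacing $f$ by $2^{j(k-1)}f(x+2^{-j}\,\cdot)$, we may assume that $j=0$ and $x=0$. We omit the argument $0$ in $V_0$ and $V_1$, and write
$$
G=U_{10},\qquad\delta=\delta(G;B_1),\qquad N=\int|G|\rho_{0,10}\,dx.
$$
Let $M$ be a unit tensor at which the minimum (\ref{defect}) for $B_1$ is attained. By (\ref{semi}),
\begin{equation}\label{N1}
|U_0(0)|\le N\le|U_0(0)|+c\delta\le\kappa^{-1}V_0+c\delta.
\end{equation}
The function $\rho_{0,10}$ is bounded away from zero in $B_{7/8}$. Also,
\begin{equation}\label{Sint}
S_l(z,e)=\int_{|s|\le\frac34 2^{-l}}(G*\rho_{l+4,10})(z+se)(e,\dots,e)\,ds\qquad(l=0,1).
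\end{equation}
Using this formula and Lemma \ref{poin} with $\Omega=B_{7/8}$, we get
\begin{equation}\label{N2}
|P_{0,y}-P_{1,0}|_{0,0}+V_1\le cN.
\end{equation}

If $V_1\le\frac34V_0$, then (\ref{N1}) gives $N\le c(V_0-V_1+\delta)$, and (\ref{key1}) follows from (\ref{N2}). If $\delta\ge\e N$ for a fixed $\e>0$, then (\ref{key1}) also follows from (\ref{N2}), with $A$ depending on $\e$. It remains to consider the case
\begin{equation}\label{flat}
V_1>\tfrac34V_0,\qquad\delta<\e N,
\end{equation}
where the number $\e=\e(n,k)$ is at our disposal.

\smallskip
{\it Step 1.} We claim that for any $\eta>0$ there is $\e>0$ with the following property. If (\ref{flat}) holds and $|y|\le2^{-9}$, then
\begin{equation}\label{claim1}
V_1=|S_1(0,e_1(0))|,
\end{equation}
and for some unit vector $a$ and some independent choice of the signs
\begin{equation}\label{claim2}
|M\pm a^{\otimes k}|<\eta,\qquad|e_1(0)\pm a|<\eta,\qquad|e_0(y)\pm a|<\eta.
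\end{equation}

Suppose that this is false. Then there is a sequence of counterexamples with $N=1$ and $\delta\to0$. We apply Lemma \ref{rigid} in the ball $\{\rho_{0,10}>0\}$, and we may assume that the points $y$ converge. We keep the letters $M$ and $y$ for the limits.

By (\ref{Sint}), the functions $S_0(z,e)$ $(|z|\le2^{-9})$ and $S_1(0,e)$ converge uniformly. Their limits $\overline S_0$ and $\overline S_1$ are given by (\ref{Sint}) with $M\nu$ in place of $G$. Thus, $V_1$ tends to
$$
\overline V=\max\left\{\max_e|\overline S_1(0,e)|,\ \theta\right\},\quad\text{where}\quad\theta=\frac\kappa2\int\rho_{1,10}\,d\nu.
$$
By (\ref{N1}), $|U_0(0)|\to1$. Therefore (\ref{flat}) yields
\begin{equation}\label{lim}
\overline V\ge\frac34\max\left\{\max_e|\overline S_0(0,e)|,\ \kappa\right\}>0.
\end{equation}

Assume that $\nu$ has a constant density $\lambda$. Since $N=1$, we have $\lambda\le1$, and so $\theta\le\kappa/2$. Besides, $\overline S_1(0,e)=\frac12\overline S_0(0,e)$. This contradicts (\ref{lim}).

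Hence we are in case (b) of Lemma \ref{rigid}. Write $(\nu*\rho_{l+4,10})(x)=H_l(a\cdot x)$, where $H_l\ge0$. Then
\begin{equation}\label{Slim}
|\overline S_l(z,e)|=|a\cdot e|^{k-1}\int_{|s-a\cdot z|\le\frac34 2^{-l}|a\cdot e|}H_l(s)\,ds.
\end{equation}
Let $I=[-1/2,1/2]$. Since $\frac38+\frac1{32}<\frac12$ and $\frac12+\frac1{16}+2^{-9}<\frac34$, it follows that
\begin{equation}\label{chain}
\max_e|\overline S_1(0,e)|\le\nu_1(I)\le|\overline S_0(z,a)|\qquad(|z|\le2^{-9}).
\end{equation}
The function $\kappa\rho_{1,10}$ does not exceed $1$ and vanishes outside $B_{1/2}$. Thus, by (\ref{chain}) and (\ref{lim}),
$$
\theta\le\tfrac12\nu_1(I)\le\tfrac12|\overline S_0(0,a)|\le\tfrac23\overline V.
$$
Consequently, $\overline V=\max_e|\overline S_1(0,e)|>\theta$, and (\ref{claim1}) holds for all sufficiently late terms of the sequence.

By (\ref{chain}), both $|\overline S_1(0,\cdot)|$ and $|\overline S_0(y,\cdot)|$ have positive maxima. Since $k\ge2$, formula (\ref{Slim}) shows that these maxima are attained only at $\pm a$. By uniform convergence, (\ref{claim2}) also holds for all sufficiently late terms. This contradiction proves the claim.

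\smallskip
{\it Step 2.} We now bound $V_0-V_1$ from below. Changing, if necessary, the sign of $f$ and reversing the directions, we may assume that $|M-a^{\otimes k}|<\eta$ and that the vectors $e=e_1(0)$ and $e'=e_0(y)$ lie within $\eta$ of $a$. Fix $\eta=\eta(k)\le2^{-8}$ so small that
\begin{equation}\label{vv}
M(e,\dots,e,v)\ge\tfrac14\quad\text{if}\quad v=e\quad\text{or}\quad|v-\tfrac38e|\le\tfrac3{32}.
\end{equation}
This is possible because $\frac38-\frac3{32}>\frac14$. Thereby $\e$ is also fixed.

By (\ref{ident}), $\bigl|G-M|G|\bigr|\le\frac18|G|+4(|G|-M\cdot G)$. Thus, for the vectors $v$ in (\ref{vv}),
\begin{equation}\label{pos}
G(e,\dots,e,v)\ge\tfrac18|G|-4(|G|-M\cdot G).
\end{equation}
Taking $v=e$ and using (\ref{Sint}), we get $S_1(0,e)\ge-c\delta$. By (\ref{claim1}), $V_1\le S_1(0,e)+c\delta$. On the other hand, $V_0\ge S_0(0,e)$. Hence,
\begin{equation}\label{drop}
S_0(0,e)-S_1(0,e)\le V_0-V_1+c\delta.
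\end{equation}

For $z_0,z_1\in\R^n$ and $0\le t\le1$, set
$$
\xi=\tfrac38(1+t)e+tz_0+(1-t)z_1,\qquad v=\tfrac38e+z_0-z_1.
$$
We integrate the derivative of $D_e^{k-1}f_{10}$ along the segment from $\frac38e+z_1$ to $\frac34e+z_0$ and along the opposite segment. Since the mollifiers are even, (\ref{semi}) shows that the left-hand side of (\ref{drop}) equals
\begin{equation}\label{segm}
\iint\!\!\int_0^1[G(\xi)+G(-\xi)](e,\dots,e,v)\,\rho_{4,10}(z_0)\rho_{5,10}(z_1)\,dt\,dz_0\,dz_1.
\end{equation}
Here $|z_0-z_1|\le\frac1{16}+\frac1{32}=\frac3{32}$, and so (\ref{pos}) applies.

Let $w_t$ be the density of $tz_0+(1-t)z_1$ when $z_0$ and $z_1$ are independent and have the densities $\rho_{4,10}$ and $\rho_{5,10}$. The function $w_t(x)$ is continuous on $[0,1]\times\R^n$, vanishes for $|x|\ge1/16$, and is positive for $|x|\le1/48$. Therefore the density of $\xi$,
$$
w(x)=\int_0^1w_t\left(x-\tfrac38(1+t)e\right)dt,
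$$
is bounded and vanishes outside $B_1$. Moreover, $w\ge c^{-1}$ in the $1/64$-neighbourhood $\Omega$ of the segment $[\frac38e,\frac34e]$. By radial symmetry, these bounds do not depend on $e$. Now (\ref{pos}), (\ref{drop}), and (\ref{segm}) give
\begin{equation}\label{tube}
\int_{\Omega\cup(-\Omega)}|G|\,dx\le c(V_0-V_1+c'\delta).
\end{equation}

Finally, $|y|\le2^{-9}$ and $|e-e'|\le2^{-7}$. Hence the convex set $\Omega$ contains the balls $B(y+\frac34e',2^{-8})$ and $B(\frac38e,2^{-9})$. Likewise, $-\Omega$ contains $B(y-\frac34e',2^{-8})$ and $B(-\frac38e,2^{-9})$. Applying Lemma \ref{poin} to each of the two sets, we obtain
$$
|P_{0,y}-P_{1,0}|_{0,0}\le\frac12\sum_\pm\left|T_{y\pm\frac34e',\,8}f-T_{\pm\frac38e,\,9}f\right|_{0,0}\le c\int_{\Omega\cup(-\Omega)}|G|\,dx.
$$
In view of (\ref{tube}), this proves (\ref{key1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Denote by $u_j(x)$ the right-hand side of (\ref{key1}). Then $u_j\ge0$, and (\ref{crit1}) holds. Since $\sigma\ge0$, the sequence $2^{-j\sigma}$ is nonincreasing. As $V_j\ge0$, summation by parts gives
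\begin{equation}\label{abel}
\sum_{j\ge-9}2^{-j\sigma}u_j(x)\le cV_{-9}(x)+c\sum_{j\ge-9}2^{-j\sigma}\delta_j(x).
\end{equation}
We have $V_{-9}(x)\le c\int_{B(x,2^9)}|\nabla^kf|\,dy$, and therefore
$$
\int V_{-9}\,d\mu\le c\|\nabla^kf\|_1.
$$

Let $Y_j$ be a maximal $2^{-j-1}$-separated subset of $F$. The balls $B(z,2^{-j})$, $z\in Y_j$, cover $F$. For $j\ge-9$ each of them has $\mu$-measure at most $c2^{-jd}$. Since $n-1-d=\sigma$, we get
$$
2^{-j\sigma}\int\delta_j\,d\mu\le c\sum_{z\in Y_j}\delta(U_{j+10};B(z,5\cdot2^{-j})).
$$
Integrating (\ref{abel}) and using Lemma \ref{pack} with $m=10$, we obtain (\ref{crit2}). It remains to apply Lemma \ref{crit}.
\end{proof}

\begin{rem}
The choice $h_j=0$ would not work for $d=n-1$, even for a hyperplane. Let $k=2$, $F=\{x_1=0\}$, and let $f$ be a smooth approximation of a compactly supported function equal to $|x_1|$ in $B_2$. Then $|P_{j,x}-P_{j+1,x}|_{x,j}\asymp2^{-j}$ on $F\cap B_1$ for arbitrarily many $j$, and (\ref{crit2}) fails. With our choice, the two polynomials in (\ref{defP}) at these scales are $x_1$ and $-x_1$, and their mean is zero.
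\end{rem}

\section{Traces on sets of dimension $d>n-1$}

Now $\sigma<0$, and the summation by parts in (\ref{abel}) is no longer available. We show first that the conclusion itself may fail.

\begin{proof}[Proof of Theorem \ref{false}]
Let $s=d-n+1\in(0,1)$, so that $\beta=k-1+s$. Let $K\subset[0,1]$ be a self-similar Cantor set of dimension $s$ containing $0$. Set
$$
F=(K\cup(-K))\times[-1,1]^{n-1}.
$$
This is a $d$-set with respect to the natural product measure $\mu$. For $f\in W_1^k$ put
$$
\Lambda_j(f)=2^{j(d+s)}\iint_{|x-y|<2^{-j}}|D_1^{k-1}f(x)-D_1^{k-1}f(y)|\,d\mu(x)d\mu(y).
$$
Since $k-1<\beta$, each $\Lambda_j$ is a continuous seminorm on $W_1^k$. If the trace of $f$ belongs to $B^\beta_{1,q}(F)$, then (\ref{adm1}) and (\ref{adm2}) give $\Lambda_j(f)\le c\sum_{i\ge j}2^{(j-i)s}a_i$. Thus, $(\Lambda_j(f))\in\ell^q$.

Let $\psi$ be a smooth function on $\R$ equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Define $\Psi_J$ by the conditions $\Psi_J^{(k-1)}(t)=\psi(2^Jt)$ and $\Psi_J(t)=0$ for $t\le0$. Take $\zeta\in C_0^\infty(\R^n)$ equal to $1$ near $F$. The functions $g_J(x)=\zeta(x)\Psi_J(x_1)$, $J\in\N$, are bounded in $W_1^k$.

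Write $x=(x_1,x')$ and consider the pairs $(x,y)\in F\times F$ with
$$
2^{-J}\le x_1<2^{-j-2},\qquad-2^{-j-2}<y_1\le0,\qquad|x'-y'|<2^{-j-1}.
$$
For these pairs the integrand in $\Lambda_j(g_J)$ equals $1$. If $0\le j\le J-J_0$, where $J_0$ depends only on $K$, then their $\mu\times\mu$-measure is at least $c^{-1}2^{-2js}2^{-j(n-1)}=c^{-1}2^{-j(d+s)}$. Hence $\Lambda_j(g_J)\ge c^{-1}$ for such $j$, and the $\ell^q$-norms of the sequences $(\Lambda_j(g_J))$ are unbounded. By the uniform boundedness principle, there is $f\in W_1^k$ with $(\Lambda_j(f))\notin\ell^q$.
\end{proof}

Theorem \ref{porous} rests on the following estimate. It says that a derivative with an almost constant direction has little mass on a set whose hyperplane sections are small.

\begin{lem}\label{sections}
Let $m\in\N$ and $\eta>0$. Let $E\subset B_1$ be a Borel set all of whose hyperplane sections have $(n-1)$-dimensional measure at most $\eta$. Then for any $f\in C_0^\infty(\R^n)$
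\begin{equation}\label{sec1}
\int_E|U_{m+10}|\,dx\le c_n\eta\int_{B_4}|U_{10}|\,dx+C\delta(U_{m+11};B_5),
\end{equation}
where $c_n$ depends only on $n$, and $C=C(n,k,m,\eta)$.
\end{lem}

\begin{proof}
Let $G=U_{m+11}$, so that $U_{m+10}=G*\chi_{m+10}$. Denote by $\omega$ the volume of the unit ball in $\R^{n-1}$. First we show that
\begin{equation}\label{sec2}
\int_E|G*\chi_{m+10}|\,dx\le\frac{2\eta}\omega\int_{B_3}|G|\,dx+C\delta(G;B_3).
\end{equation}
The left-hand side does not exceed $\int_{B_3}|G|\,dx$. Thus, if (\ref{sec2}) fails for every $C$, there are $G_i$ and $E_i$ such that
$$
\int_{B_3}|G_i|\,dx=1,\qquad\delta(G_i;B_3)\to0,\qquad\int_{E_i}|G_i*\chi_{m+10}|\,dx>\frac{2\eta}\omega.
$$
In both cases of Lemma \ref{rigid}, a subsequence of $|G_i*\chi_{m+10}|$ converges uniformly in $B_2$ to a function of the form $H(a\cdot x)$, $|a|=1$. Its integral over $B_2$ is at most $1$, and so $\int_{-1}^1H(s)\,ds\le1/\omega$. By Fubini's theorem, $\int_{E_i}H(a\cdot x)\,dx\le\eta/\omega$. This is a contradiction, and (\ref{sec2}) is proved.

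Next, let $w$ be the convolution of $\rho_{10,m+11}$ with the characteristic function of $B_4$. Then $0\le w\le1$, $w=1$ in $B_3$, and $w=0$ outside $B_5$. If $M$ is a minimizer in (\ref{defect}) for $B_5$, then
$$
\int_{B_3}|G|\,dx\le\int w\,M\cdot G\,dx+\delta(G;B_5)\le\int_{B_4}|U_{10}|\,dx+\delta(G;B_5).
$$
Substituting this into (\ref{sec2}), we get (\ref{sec1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{porous}]
Let $F(t)$ be the open $t$-neighbourhood of $F$. For $f\in C_0^\infty$ set
$$
X_j=\int_{F(2^{2-j})}|U_{j+10}|\,dx.
$$
We take $h_j=0$ in (\ref{defP}). By Lemma \ref{poin} and scaling, (\ref{crit1}) holds with
$$
u_j(x)=c2^{j(n-1)}\int_{B(x,2^{-j})}|U_{j+10}|\,dy.
$$
By (\ref{reg}), $2^{-j\sigma}\int u_j\,d\mu\le cX_j$. According to Lemma \ref{crit}, it suffices to prove that
\begin{equation}\label{sumX}
\sum_{j\ge-9}X_j\le C\|\nabla^kf\|_1.
\end{equation}

Fix an integer $L\ge2(1+\sqrt n)/\tau$. Divide an $(n-1)$-dimensional cube with side $r\le2$ into $L^{n-1}$ equal cubes. By the porosity condition, one of them does not meet $F(r/L)$. Repeating this $i$ times, we see that $F(rL^{-i})$ occupies at most the fraction $(1-L^{1-n})^i$ of the original cube. Hence there are positive numbers $\eta_m\to0$ such that, for all $j\ge0$ and all $z$, every hyperplane section of
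$$
B(z,2^{-j})\cap F(2^{2-j-m})
$$
has measure at most $\eta_m2^{-j(n-1)}$.

Let $m\ge3$ and let $Y_j$ be a maximal $2^{-j-1}$-separated subset of $F$. The balls $B(z,2^{-j})$, $z\in Y_j$, cover $F(2^{2-j-m})$. The balls $B(z,2^{2-j})$ lie in $F(2^{2-j})$, and their overlap is bounded by a constant depending only on $n$. We apply Lemma \ref{sections}, after scaling, to each $z\in Y_j$ and add the results. This gives
$$
X_{j+m}\le c_n'\eta_mX_j+C_m\sum_{z\in Y_j}\delta(U_{j+m+11};B(z,5\cdot2^{-j}))\qquad(j\ge0).
$$
Choose $m$ so that $c_n'\eta_m\le1/2$. We sum these inequalities over $0\le j\le J$ and use Lemma \ref{pack}, together with the bound $X_j\le\|\nabla^kf\|_1$ for $j<m$. We obtain
$$
\sum_{j=-9}^{J}X_j\le\frac12\sum_{j=0}^JX_j+C\|\nabla^kf\|_1,
$$
where $C$ does not depend on $J$ or $f$. This implies (\ref{sumX}).
\end{proof}

\end{document}
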